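\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Finite Statistical Entropy of the Reissner-Nordstr\"om Black Hole in Noncommutative Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We count the modes of a scalar field outside a Reissner-Nordstr\"om black hole in a space with $[\hat x_1,\hat x_2]=i\theta$, with no cutoff at the horizon and no expansion in $\theta$. We first recall that the entropy of these modes is infinite in commutative space. Next we prove that for $0<\theta\le r_+^2/8$ it is finite if and only if $r_+^2/\theta$ is not an odd integer. We then show that for a large black hole at the Hawking temperature, outside narrow windows around these values, it is asymptotic to $C\,[(M^2-Q^2)/\theta]^{2/3}$. The number $C$ is universal and is fixed by one ordinary differential operator. Finally we obtain a quantitative relation between charge and noncommutativity: to leading order, adding a charge $Q$ has the same effect on this entropy as dividing $\theta$ by $1-Q^2/M^2$.
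\end{abstract}

\section{Introduction}

A static black hole of mass $M$ and charge $Q$ has a temperature, so in equilibrium it is surrounded by a thermal atmosphere. The entropy of this atmosphere is infinite, because infinitely many modes of each frequency crowd against the horizon. To make it finite, 't~Hooft placed a ``brick wall'' at an adjustable distance from the horizon [1]. It is natural to ask whether noncommuting coordinates can do the work of this wall.

The most direct noncommutative model replaces $r$ in the metric by an operator $\hat r$ [2,3]. Nozari and Fazlpour applied it to charged black holes [4]. They expanded the horizon condition to second order in $\theta$, kept the momentum of the probe as a free parameter, and used Bekenstein's absorption argument to estimate the entropy. They found a logarithmic correction and proposed that charge and noncommutativity have the same thermodynamic effects. A similar analogy was found for black holes with smeared sources [5].

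Statistical calculations have been made in other models. Those for smeared sources [6] and for the Reissner-Nordstr\"om black hole with an angular twist [7,8] still need a wall. Gupta, Juri\'c, Samsarov and Smoli\'c [7] observe that the divergence survives in perturbation theory, and they leave the nonperturbative question open. Finite entropies proportional to the area have been obtained in the WKB approximation, from a modified phase space measure [9] and from a commutator between $t$ and $r$ near the horizon [10]. Related work treats entanglement on fuzzy spaces [11] and Hawking radiation with a noncommuting time coordinate [12].

Our aim is to carry out the mode count in the noncommutative space of [4], keeping $\hat r$ and the momenta as operators. After reviewing the commutative problem, we write the field energy exactly in an oscillator basis. We then prove that the entropy is finite without a wall and find its leading term for a large black hole. This term grows as the two-thirds power of the area, and it shows how $Q$ and $\theta$ are related.

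\section{The Charged Black Hole}

In units $G=c=\hbar=k_B=1$ the line element is
\begin{equation}
ds^2=f\,dt^2-\frac{dr^2}{f}-r^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),\qquad
f=\Big(1-\frac{r_+}{r}\Big)\Big(1-\frac{r_-}{r}\Big). \tag{1}
\end{equation}
We assume $|Q|<M$. The horizon radii, surface gravity and Hawking temperature are
\begin{equation}
r_\pm=M\pm\sqrt{M^2-Q^2},\qquad \kappa=\frac{\sqrt{M^2-Q^2}}{r_+^2},\qquad T_H=\frac{\kappa}{2\pi}. \tag{2}
\end{equation}
In the Cartesian coordinates $x_i$ built from $(r,\vartheta,\varphi)$ one has $\sqrt{-g}=1$, and the inverse spatial metric is $\delta_{ij}-x_i(1-f)r^{-2}x_j$.

\section{Statistical Entropy in Commutative Space}

Take a complex, electrically neutral scalar field of mass $\mu\ge0$ inside a spherical mirror of radius $r_0>r_+$. Its Lagrangian is $W[\partial_t\Phi]-K[\Phi]$, where
\begin{equation}
W[\psi]=\int\frac{|\psi|^2}{f}\,d^3x,\qquad
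K[\psi]=\int\big(|\nabla\psi|^2-(1-f)|\partial_r\psi|^2+\mu^2|\psi|^2\big)d^3x. \tag{3}
\end{equation}
By the min-max principle, the number $N(\omega)$ of modes with frequency below $\omega$ is the largest dimension of a subspace on which $K<\omega^2W$. Summing the Bose entropy over particles and antiparticles gives
\begin{equation}
S=\frac{1}{2T^2}\int_0^\infty\frac{\omega\,N(\omega)}{\sinh^2(\omega/2T)}\,d\omega. \tag{4}
\end{equation}
In the tortoise coordinate the horizon is infinitely far away and the effective potential tends to zero there. Hence $N(\omega)=\infty$ for every $\omega>0$, whatever the charge. The WKB count $(2\omega^3/3\pi)\int r^2f^{-2}dr$ shows the same divergence.

\section{The Field in Noncommutative Space}

Choose axes so that $\theta_{12}=-\theta_{21}=\theta>0$ are the only nonzero components. On $L^2(\mathbb R^3)$ put
\begin{equation}
\hat x_i=x_i-\tfrac12\theta_{ij}p_j,\qquad p_j=-i\partial_j,\qquad \hat r=(\hat x_i\hat x_i)^{1/2}. \tag{5}
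\end{equation}
Acting with $\hat x_i$ is the same as Moyal multiplication by $x_i$ from the left. The outer horizon is still at $\hat r=r_+$. The shifted radius of [4] refers to the auxiliary variable $r$: if $x$ and $p$ are treated as numbers with $x\times p=0$, then $r^2=\hat r^2-\theta^2(p_1^2+p_2^2)/4$.

We order the inverse spatial metric as $\delta_{ij}-\hat x_i(1-f(\hat r))\hat r^{-2}\hat x_j$. This is Hermitian, and $\hat x_i\hat r^{-2}\hat x_j$ is an exact projector on the radial direction. With $P=\hat r^{-1}\hat x_jp_j$, equation (3) becomes
\begin{equation}
W[\psi]=\langle\psi,f(\hat r)^{-1}\psi\rangle,\qquad
K[\psi]=\sum_j\|p_j\psi\|^2-\langle P\psi,(1-f(\hat r))P\psi\rangle+\mu^2\|\psi\|^2. \tag{6}
\end{equation}
The allowed fields lie in the spectral subspace $r_+<\hat r<r_0$, have square integrable gradient, and have finite $W$. No part of the exterior near the horizon is removed. We define $N$ and $S$ as in Section 3. The map $(x,p)\mapsto(\hat x,p)$ has unit Jacobian, so the WKB count still diverges and we must work with the operators.

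From now on we measure lengths in units of $r_+$, assume $\theta\le1/8$, and write $z=x_3$ and $h=\theta^{1/3}$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds. Unless stated otherwise, their constants depend only on $Q/M$ and $r_0$.

As usual on the noncommutative plane [13], introduce two independent oscillators by
\begin{equation}
\hat x_1+i\hat x_2=\sqrt{2\theta}\,A,\qquad p_1+ip_2=i\sqrt{2/\theta}\,(B^\dagger-A). \tag{7}
\end{equation}
Both forms conserve the integer $m=B^\dagger B-A^\dagger A$, so $N=\sum_mN_m$. In the sector $m$ a field is $\sum_n\psi_n(z)|n,n+m\rangle$. On its $n$th component, which we call the site $n$, the operator $\hat r^2-1$ is multiplication by
\begin{equation}
s_n(z)=\rho_n^2+z^2-1,\qquad \rho_n^2=\theta(2n+1). \tag{8}
\end{equation}
The function $\psi_n$ vanishes unless $n\ge\max(0,-m)$ and $0<s_n<r_0^2-1$. The gradient is described by $V_n=(\alpha_n,\beta_n,\psi_n')$, where
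\begin{equation}
\alpha_n=\frac{\sqrt n\,\psi_n-\sqrt{n+m}\,\psi_{n-1}}{\sqrt\theta},\qquad
\beta_n=\frac{\sqrt{n+m+1}\,\psi_{n+1}-\sqrt{n+1}\,\psi_n}{\sqrt\theta}. \tag{9}
\end{equation}
Square roots of negative numbers only multiply vanishing components. Indeed, by (7), the component $n-1$ of $(p_1+ip_2)\psi$ is $-i\sqrt2\alpha_n$, and the component $n+1$ of $(p_1-ip_2)\psi$ is $-i\sqrt2\beta_n$. It follows that $(P\psi)_n=-i\,e_n\cdot V_n$, where $e_n$ is the unit vector along $(\sqrt{\theta n},\sqrt{\theta(n+1)},z)$. All coefficients in (9) are real, so we may take $\psi_n$ real. With $\tau_n=|e_n\times V_n|$ and $f_n=f(\sqrt{1+s_n})$ we obtain, exactly,
\begin{equation}
K=\int dz\Big\{\beta_{-1}^2+\sum_{n\ge0}\big[\tau_n^2+f_n(e_n\cdot V_n)^2+\mu^2\psi_n^2\big]\Big\},\qquad
W=\int dz\sum_n\frac{\psi_n^2}{f_n}. \tag{10}
\end{equation}

Outside the horizon $f_n\asymp s_n$. If $z^2\le1-\theta$, let $n_*$ be the last site with $s_n\le0$. It is the only interior site at which $V_n$ can be nonzero, and there $V_n=(0,\beta_n,0)$. Since $s_{n_*}>-2\theta\ge-1/4$, this site has $f_n>-1/6$, $(e_n\cdot V_n)^2\le\frac7{12}\beta_n^2$ and $\tau_n^2\ge\frac5{12}\beta_n^2$. Thus every site contributes a nonnegative amount to $K$. With $s^+=\max(s,0)$,
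\begin{equation}
\int E\,dz\lesssim K,\qquad E(z)=\sum_{n\ge0}\big(\tau_n^2+s_n^+|V_n|^2\big). \tag{11}
\end{equation}

We record the algebra needed below. Put $v_n=(\alpha_n^2+\beta_n^2)^{1/2}$. Resolving $V_n$ along and across $e_n$ gives
\begin{equation}
v_n\lesssim\tau_n+\rho_n|V_n|,\qquad \rho_n|V_n|\lesssim\tau_n+v_n,\qquad |\psi_n'|\lesssim\tau_n+|z||V_n|, \tag{12}
\end{equation}
and also
\begin{equation}
\begin{gathered}
|\sqrt n\,\beta_n-\sqrt{n+1}\,\alpha_n|\le\sqrt{2n+1}\,\tau_n,\\
|z\alpha_n-\sqrt{\theta n}\,\psi_n'|+|z\beta_n-\sqrt{\theta(n+1)}\,\psi_n'|\lesssim\tau_n.
\end{gathered} \tag{13}
\end{equation}
The definitions (9) imply
\begin{equation}
\alpha_{n+1}^2+m\psi_{n+1}^2/\theta=\beta_n^2+m\psi_n^2/\theta, \tag{14}
\end{equation}
\begin{equation}
\begin{aligned}
\sqrt{n+m+1}\,\beta_n-\sqrt{n+1}\,\alpha_{n+1}&=m\psi_{n+1}/\sqrt\theta,\\
\sqrt{n+1}\,\beta_n-\sqrt{n+m+1}\,\alpha_{n+1}&=m\psi_n/\sqrt\theta,
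\end{aligned} \tag{15}
\end{equation}
\begin{equation}
\sqrt\theta\,(\alpha_{n+1}+\beta_n)=(\sqrt{n+1}+\sqrt{n+m+1})(\psi_{n+1}-\psi_n). \tag{16}
\end{equation}
Finally let $c_n=\sqrt{1+m/n}$, $G_0=\sqrt\theta\,\beta_0$ and, for $n\ge1$,
\[
G_n=\sqrt\theta\Big(\frac{\beta_n}{\sqrt{n+1}}-\frac{\alpha_n}{\sqrt n}\Big)=c_{n+1}\psi_{n+1}-2\psi_n+c_n\psi_{n-1}.
\]
Since $\theta\alpha_n^2/n=(\psi_n-c_n\psi_{n-1})^2$, we have
\begin{equation}
\sum_{n\ge0}\psi_nG_n=m\sum_{n\ge0}\frac{\psi_n^2}{n+1}-\theta\sum_{n\ge1}\frac{\alpha_n^2}{n}. \tag{17}
\end{equation}
By (13), $|G_n|\lesssim\theta\tau_n/\rho_n$ for $n\ge1$.

\section{The Effect of Noncommutativity near the Horizon}

Equation (7) gives $\hat x_1p_2-\hat x_2p_1=m-\theta(p_1^2+p_2^2)/2$. At fixed $m$, a strongly blueshifted wave must therefore move along the horizon, and the energy of this motion is not redshifted. We now turn this observation into three estimates, (22), (23) and (25). Define
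\begin{equation}
\rho(z)^2=\max(1-z^2,\theta),\qquad d(z)=(\theta\rho)^{2/3},\qquad w_n=s_n^++d. \tag{18}
\end{equation}
Then $\theta\le d\le\min(h^2,\rho^2)$. Write $Y(z)=\sum_n\psi_n^2/\rho_n^2$.

If $m<0$, then $\psi_0=0$ and the two terms on the right of (17) have the same sign. The Cauchy-Schwarz inequality gives $|m|Y\lesssim\sqrt{YE}$, so
\begin{equation}
m^2Y\lesssim E\qquad(m<0). \tag{19}
\end{equation}

Now let $m$ be arbitrary and $z^2\le1-\theta$. Consider the layer of sites $n=n_*+j$ with $j\ge0$ and $s_n\le2d$. It has $O(d/\theta)$ sites, and $\rho_n\asymp\rho$ on it. Put $Z_n=(\alpha_n^2+m^+\psi_n^2/\theta)^{1/2}$ and $m^-=\max(-m,0)$. Combine the first line of (13) with (14) if $m\ge0$, and with the first line of (15) if $m<0$. For $n>n_*$ this gives
\begin{equation}
Z_{n+1}\le\sqrt{\frac{n+1}{n}}\,Z_n+\sqrt3\,\tau_n+\sqrt3\,\frac{m^-|\psi_{n+1}|}{\rho_{n+1}}. \tag{20}
\end{equation}
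For $n=n_*$ the same holds without the first term, because $\psi_n=0$ and $|\beta_n|\le\sqrt3\,\tau_n$ there. The factors $\sqrt{(n+1)/n}$ telescope, and their product over the layer is bounded. Iterating (20) and using (19) gives $Z_n^2\lesssim jE$. Then (13) and a summation of (16) give
\begin{equation}
v_n^2\lesssim(j+1)E,\qquad \psi_n^2\lesssim\theta^2\rho^{-2}j^3E. \tag{21}
\end{equation}
By (12), the sum of $d|V_n|^2$ over the layer is $\lesssim(d/\rho^2)(d/\theta)^2E=E$. Beyond the layer $w_n\lesssim s_n$.

If $z^2>1-\theta$, then $d=\theta$ and $w_n\lesssim s_n$ for all $n\ge1$. For $m<0$ we have $V_0=0$. For $m\ge0$, the first line of (15) at $n=0$ and the second at $n=1$ give $v_0=|\beta_0|\lesssim v_1+v_2$. Hence $\theta|V_0|^2\lesssim E$ by (12). In all cases, for almost every $z$,
\begin{equation}
\sum_{n\ge0}w_n|V_n|^2\lesssim E. \tag{22}
\end{equation}
The weight in (22), unlike that in (11), does not vanish at the horizon.

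For $m>0$ we return to (17). By (12) and (22), $|G_0|\lesssim\sqrt{\theta E}$ and $\sum_{n\ge1}\alpha_n^2/n\lesssim(\theta/d)E$. Therefore $mY\lesssim\sqrt{YE}+(\theta/d)E$. Also $\rho_n^2\le\rho^2+s_n^+\le(d/\theta)^2w_n$. Together with (19), this shows that for every $m\ne0$
\begin{equation}
m^2Y\lesssim(1+g)E,\qquad \sum_n\frac{\psi_n^2}{w_n}\lesssim\frac{1+g}{g^2}\,E,\qquad g=\frac{\theta|m|}{d}=\frac{h|m|}{\rho^{2/3}}. \tag{23}
\end{equation}

It remains to control the pole of $1/f$. Suppose that
\begin{equation}
|\rho_n^2-1|\ge\theta^{3/2}\quad\text{for all }n. \tag{24}
\end{equation}
In ordinary units, this says that $r_+^2/\theta$ is at least $\sqrt\theta/r_+$ away from every odd integer. The excluded values of $r_+^2/\theta$ have density zero. We show that
\begin{equation}
\int dz\sum_{0<s_n<d}\frac{d^{1/5}\psi_n^2}{s_n^{6/5}}\lesssim K. \tag{25}
\end{equation}
By (21), each site with $\theta\le s_n<d$ contributes $O(\theta E/d)$ to the sum, and there are $O(d/\theta)$ such sites. For the rest, fix $n$, put $\sigma=\rho_n^2-1$ and integrate over $I_n=\{z:0<z^2+\sigma<\theta\}$. These sets are disjoint, and $d$ changes only by a bounded factor on each.

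If $\sigma<0$, then $\psi_n$ vanishes at $|z|=z_0=\sqrt{-\sigma}$, and $s_n\ge2z_0(|z|-z_0)$. H\"older's and Hardy's inequalities give
\[
\int_{I_n}\psi_n^2s_n^{-6/5}dz\lesssim z_0^{-6/5}\|\psi_n\|^{4/5}\|\psi_n'\|^{6/5},
\]
with norms in $L^2(I_n)$. There are three cases.

(a) Let $\sigma\le-h^2$. Each component of $I_n$ has length at most $\theta/z_0$, so $\|\psi_n\|\le(\theta/z_0)\|\psi_n'\|$. The contribution to (25) is $\lesssim d\,z_0^{-2}\|\psi_n'\|^2$. This is $\lesssim\int_{I_n}E$ by (12) and (22).

(b) Let $-h^2<\sigma<0$. Here $d\asymp h^2$. We have $\psi_n'^2\lesssim E$ by (12) and (22), and $\psi_n^2\lesssim\theta^2E$ by (21). The contribution is $\lesssim\theta^{14/15}|\sigma|^{-3/5}\int_{I_n}E$.

(c) Let $0<\sigma<\theta$, which happens for at most one $n$. The two pointwise bounds in (b) hold for $|z|<\sqrt\theta$. On that interval $\sup\psi_n^2\lesssim\int(\theta^{-1}\psi_n^2+\theta\psi_n'^2)\lesssim\theta K$. Since $\int(z^2+\sigma)^{-6/5}dz\lesssim\sigma^{-7/10}$, the contribution is $\lesssim\theta^{17/15}\sigma^{-7/10}K$.

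Under (24) the factors in (b) and (c) are at most $\theta^{1/30}$ and $\theta^{1/12}$, which proves (25). If we only assume that $1/\theta$ is not an odd integer, the same proof gives (25) with a constant that depends on $\theta$ but not on $m$.

Splitting the sites at $s_n=\epsilon d$, we conclude that for $0<\epsilon\le1$
\begin{equation}
W\lesssim\epsilon^{1/5}K+\epsilon^{-1}U,\qquad U=\int dz\sum_n\frac{\psi_n^2}{w_n}. \tag{26}
\end{equation}

\section{Finiteness of the Entropy}

We bound $N_m$ by imposing finitely many averaging conditions, in the manner of Birman and Solomyak [14]. Let $\varrho$ be the cylindrical radius in ordinary $\mathbb R^3$. Let $u$ be the axisymmetric function which equals $\psi_n(z)$ at $\varrho=\rho_n$, is linear in $\varrho^2$ between these cylinders, and equals $\psi_0(z)$ for $\varrho<\rho_0$. Put $s=r^2-1$ and $w=s^++d(z)$. The support of $u$ lies in the shell $-2\theta\le s\le r_0^2$. With the measure $d^3x/2\pi\theta$ we have $\int u^2/w\asymp U$.

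Between the cylinders $n$ and $n+1$, equation (16) gives $|\nabla u|\lesssim|V_n|+|V_{n+1}|$. Moreover
\[
-\partial_\vartheta u=\varrho\,\big[\partial_zu-(z/\theta)(\psi_{n+1}-\psi_n)\big],
\]
and $\partial_zu$ is a convex combination of $\psi_n'$ and $\psi_{n+1}'$. Using the second line of (13) and $|c_{n+1}-1|\le|m|/(n+1)$, we find
\[
|\partial_\vartheta u|\lesssim\tau_n+\tau_{n+1}+|m|(|\psi_n|+|\psi_{n+1}|)/\rho_n.
\]
For $\varrho<\rho_0$ we have simply $|\partial_\vartheta u|\le\sqrt\theta\,|\psi_0'|$. By (22), therefore,
\begin{equation}
w(\partial_ru)^2+(\partial_\vartheta u)^2\lesssim{\cal E}+m^2\Psi^2/\bar\varrho^{\,2},\qquad \int{\cal E}\lesssim K. \tag{27}
\end{equation}
Here ${\cal E}\ge0$ and $\bar\varrho=\max(\varrho,\sqrt\theta)$. The step function $\Psi\ge|u|$ equals $|\psi_n|+|\psi_{n+1}|$ between the cylinders and $|\psi_0|$ inside the first one.

Let $\lambda$ be larger than a fixed constant. For each $D=2^i\theta$ with $i\ge0$, take a grid in $(r,\vartheta)$ with mesh comparable to $(D/\lambda)\times(\sqrt D/\lambda)$. Keep the cells that meet the part of the shell where $D\le w<2D$. Since $|\partial_rw|\lesssim1$ and $|\partial_\vartheta w|\lesssim\sqrt w$, we have $w\asymp D$ on these cells. Hence they cover the shell with bounded overlap.

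For each $D$ there are $O(\lambda^2/\sqrt D)$ cells. If $D<h^2$, the condition $w<2D$ forces $\varrho\lesssim D^{3/2}/\theta$, and there are only $O(\lambda^2D/\theta)$. Summing over $D$ gives $O(\lambda^2/h)$ cells in all.

Require $u$ to have mean zero on every cell for the measure $\sin\vartheta\,dr\,d\vartheta$. For a concave weight on an interval of length $l$, a function of mean zero satisfies $\int u^2\le(l/\pi)^2\int u'^2$ [15]. Applying this in both variables, we get on each cell
\[
\int\frac{u^2}{w}\lesssim\frac1{\lambda^2}\int\Big({\cal E}+\frac{m^2\Psi^2}{\bar\varrho^{\,2}}\Big).
\]
The function $\bar\varrho$ varies by $O(\sqrt D/\lambda)$ on a cell. So for $m\neq0$, either $\bar\varrho\ge|m|\sqrt D/\lambda$ on the whole cell, or $\bar\varrho\lesssim|m|\sqrt D/\lambda$ on the whole cell. In the first case we use the last inequality, and in the second we use $|u|\le\Psi$. This gives
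\begin{equation}
U\lesssim\frac{K}{\lambda^2}+\int dz\sum_n\min\Big(\frac{m^2}{\lambda^2\rho_n^2},\frac1{w_n}\Big)\psi_n^2\lesssim\frac K\lambda. \tag{28}
\end{equation}
In the last step, (23) bounds the sum by a multiple of $(1+g)E/\max(\lambda,g)^2\lesssim E/\lambda$. For $m=0$ the sum is absent.

By (26) with $\epsilon=\lambda^{-5/6}$, we have $W\lesssim\lambda^{-1/6}K$ on a subspace of codimension $O(\lambda^2/h)$. We take $\lambda$ to be a large multiple of $(1+\omega)^{12}$. On the whole of a sector $m\ne0$, (23) and (26) likewise give $W\lesssim(h|m|)^{-1/6}K$ if $h|m|\ge1$, and $W\lesssim(hm)^{-2}K$ otherwise. Thus
\begin{equation}
N_m(\omega)\lesssim h^{-1}(1+\omega)^{24},\qquad N_m(\omega)=0\ \text{ unless }\ h|m|\lesssim\omega+\omega^{12}. \tag{29}
\end{equation}
Any polynomial bound suffices for us. In addition, (22) and the Poincar\'e inequality in $z$ give $U\lesssim\theta^{-2}K$, so all frequencies are $\gtrsim\theta$.

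These constants are uniform under (24), and they are finite whenever $1/\theta$ is not an odd integer. In that case $N$ vanishes near $\omega=0$ and grows at most polynomially, so (4) converges.

If instead $1/\theta=2n+1$, the cylinder $n$ touches the horizon at the equator and $s_n=z^2$. Take $m=0$ and fields whose only component is $\psi_n=\chi(2^iz)$, with $\chi$ smooth and supported in $(1,2)$ and $i$ large. They are mutually orthogonal for $K$ and $W$. At fixed $\theta$ they have $K\lesssim2^i$ and $W\gtrsim2^i$. Hence $N(\omega)=\infty$ for large $\omega$. We have proved our first result.

\medskip\noindent{\bf Theorem 1.} {\it Let $|Q|<M$, $T>0$ and $0<\theta\le r_+^2/8$. The entropy (4) of the field (6) is finite if and only if $r_+^2/\theta$ is not an odd integer.}

\section{Entropy of a Large Black Hole}

Now let $\theta\to0$ subject to (24). We first fix $\omega>0$ and follow a sector with $hm\to k\ne0$. Constants may now depend on $k$, $\omega$ and $\mu$.

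The variable $y_n=s_n/h^2$ has lattice spacing $2h$. Define
\begin{equation}
\Delta_1\psi=\frac{\psi_{n+1}-\psi_{n-1}}{4h},\quad
\Delta_2\psi=\frac{\psi_{n+1}-2\psi_n+\psi_{n-1}}{4h^2},\quad
\Delta_z\psi=\psi_n'-\frac{2z}{h^2}\Delta_1\psi. \tag{30}
\end{equation}
Put $\bar\psi=|\psi_{n-1}|+|\psi_n|+|\psi_{n+1}|$ and $\Xi_n=\bar\psi+|\Delta_1\psi|+|\Delta_2\psi|+h|\Delta_z\psi|$.

Consider a region in which $|z|<1-\epsilon$ and $y_n$ is bounded. There $\rho_n=\rho+O(h^2)$, $c_n=1+\theta m/\rho^2+O(h^4)$ and $f_n=\kappa h^2y_n(1+O(h^2))$. The pair $(\alpha_n,\beta_n)$ has the orthonormal components
\[
V^\varphi=\frac{\sqrt{n(n+1)}}{\rho_n}\,G_n,\qquad
V^\varrho=\frac{(n+1)c_{n+1}\psi_{n+1}-nc_n\psi_{n-1}-\psi_n}{\rho_n}.
\]
We have $nc_n=n+O(1/h)$ and $(n+1)c_{n+1}-nc_n=O(1)$. Hence $V^\varrho=2\rho_nh^{-2}\Delta_1\psi+O(\Xi_n)$. Rotate to
\[
V^r=e_n\cdot V_n=\frac{\rho_nV^\varrho+z\psi_n'}{\sqrt{1+s_n}},\qquad V^\vartheta=\frac{zV^\varrho-\rho_n\psi_n'}{\sqrt{1+s_n}},
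\]
so that $\tau_n^2=(V^\varphi)^2+(V^\vartheta)^2$. With errors $o(1)\,\Xi_n$, uniformly in the region,
\begin{equation}
h^2V^r\simeq2\Delta_1\psi,\qquad hV^\varphi\simeq2\rho\,\Delta_2\psi+\frac k\rho\,\psi_n,\qquad hV^\vartheta\simeq-\rho\,h\Delta_z\psi. \tag{31}
\end{equation}
In particular $\Xi_n\lesssim\bar\psi+h\tau_n+h^2|V_n|$. By (22) and (23), $2h\int dz\sum_n\Xi_n^2\lesssim\theta K$ over the region, with a constant depending on the region. The errors in (31) are therefore small relative to the energy for every field.

Equation (31) leads us to compare $2\theta K$ and $2\theta W$ with
\begin{equation}
K_0[u]=\iint\Big[4\kappa y\,u_y^2+\Big(2\rho u_{yy}+\frac k\rho u\Big)^2+h^2\rho^2u_z^2\Big]dy\,dz,\quad
W_0[u]=\iint\frac{u^2}{\kappa y}\,dy\,dz. \tag{32}
\end{equation}
The integrals run over $|z|<1-\epsilon$, and $u$ is smooth in $y$ with compact support in $y>0$. We first count the modes of (32) and then justify the comparison in both directions.

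At fixed $\rho$, set $y=(\rho^2/\kappa)^{1/3}\xi$ and $\gamma=2\kappa^{2/3}\rho^{-1/3}$. The part of $K_0-\omega^2W_0$ without $u_z$ is then the form of $\gamma^2H$, where
\begin{equation}
H(a,\nu)=\Big(\frac{d^2}{d\xi^2}+a\Big)^2-\frac{d}{d\xi}\,\xi\,\frac{d}{d\xi}-\frac{\nu^2}{\xi},\qquad
a=\frac{k}{\gamma\rho},\quad \nu=\frac{\omega}{2\kappa}. \tag{33}
\end{equation}
Here $H$ is the Friedrichs extension from $C_c^\infty(0,\infty)$ in $L^2(0,\infty)$, so $u(0)=u'(0)=0$. Denote its negative eigenvalues by $-b_j^2$, with $b_j>0$, and define
\begin{equation}
F(a,\nu)=\sum_jb_j. \tag{34}
\end{equation}

Let $q=\int(\xi u'^2+(u''+au)^2)\,d\xi$. Solving the initial value problem for $u$ in terms of $u''+au$ bounds $\int_0^1u'^2$, and hence $\|u'\|^2$, by a multiple of $q$. Also $|a|\|u\|^2\le\|u\|\sqrt q+\|u'\|^2$. So $q$ controls the $H^2$ norm, locally uniformly in $a\neq0$, and $1/\xi$ is compact relative to $q$. For $a\ne0$ the sum (34) therefore has finitely many terms. It is continuous in $(a,\nu)$ and nondecreasing in $\nu$.

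Divide $|z|<1-\epsilon$ into short intervals, independent of $h$, and replace $\rho$ by a constant on each. By the $H^2$ bound, this changes $K_0$ by an arbitrarily small relative amount. Impose Dirichlet or Neumann conditions at the ends and separate variables. On an interval of length $l$, the eigenvalue $-b_j^2$ gives $l\gamma b_j/(\pi h\rho)+O(1)$ modes under either condition. Now let $h\to0$ and then refine the intervals. With $\rho=\sin\vartheta$, we find that $h$ times either count tends to
\begin{equation}
J(k,\omega)=\frac1\pi\int_0^\pi\gamma\,F\Big(\frac{k}{\gamma\sin\vartheta},\frac{\omega}{2\kappa}\Big)d\vartheta, \tag{35}
\end{equation}
with the integral restricted to $|\cos\vartheta|<1-\epsilon$.

{\it Lower bound.} In the Dirichlet count, keep only the modes whose eigenvalue is below a small fixed negative number. Replace the finitely many bound states by Rayleigh-Ritz approximations in $C_c^\infty(0,\infty)$. The resulting trial space is spanned by fixed smooth functions of $y$ times sines in $z$ of wave number $O(1/h)$. On this space, each $y$-derivative of $u$ and of $hu_z$ has norm $O(\|u\|)$.

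Put $\psi_n(z)=u(y_n(z),z)$. Taylor's formula and (31) give
\[
2\theta K[\psi]=K_0[u]+o(1)\|u\|^2,\qquad 2\theta W[\psi]=W_0[u]+o(1)\|u\|^2.
\]
The mass term contributes only $O(h^2)\|u\|^2$. Hence $K<\omega^2W$ on the sampled space for small $\theta$. Removing the approximations and letting $\epsilon\to0$ gives $\liminf hN_m\ge J$. By (29), $J$ is finite for every $\omega$. Dominated convergence then shows that it is continuous in $\omega$.

{\it Upper bound.} We first show that the sites outside
\[
\Omega=\{|z|<1-\epsilon,\ \epsilon<y<1/\epsilon\}
\]
contribute $O(\epsilon^{1/30})K$ to $W$ when $\theta$ is small. By (25) this is true of the sites with $s_n<\epsilon^{1/6}d$, which include those with $|z|<1-\epsilon$ and $y_n\le\epsilon$. On all other sites $1/f_n\lesssim\epsilon^{-1/6}/w_n$. If $|z|\ge1-\epsilon$, then $g\gtrsim\epsilon^{-1/3}$, and (23) gives $\sum\psi_n^2/w_n\lesssim\epsilon^{1/3}E$. If $y_n\ge1/\epsilon$, then $\rho_n^2/w_n\le\epsilon\rho^2h^{-2}+1$, and the first part of (23) gives
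\begin{equation}
\sum_{y_n\ge1/\epsilon}\frac{\psi_n^2}{w_n}\lesssim(\epsilon\rho^2+h^2)\rho^{-2/3}E\lesssim(\epsilon+h)E. \tag{36}
\end{equation}
These bounds prove the assertion, with constants independent of $\epsilon$.

Next we smooth the field. Choose a smooth $\phi\ge0$ with integral one and support in $(\delta,2\delta)$, and put
\[
u={\cal M}\psi=2h\sum_n\psi_n(z)\,\phi(y-y_n(z)).
\]
We keep $\epsilon$ and $\delta$ fixed as $h\to0$, and work in $|z|<1-\epsilon$, $y<3/\epsilon$. The Cauchy-Schwarz inequality gives $\int({\cal M}X)^2dy\le(1+o(1))\,2h\sum X_n^2$ for any sequence $X$. Summation by parts and Taylor's formula for $\phi$ give
\[
u_y={\cal M}\Delta_1\psi+O(h^2),\qquad u_{yy}={\cal M}\Delta_2\psi+O(h^2),\qquad hu_z={\cal M}(h\Delta_z\psi)+O(h).
\]
The errors are measured in $L^2$, in units of $\sqrt{\theta K}$. The third relation follows from the first, since $u_z={\cal M}\psi'-2zh^{-2}u_y$.

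By (31), the part of $K_0[u]$ with $y<3/\epsilon$ is thus at most $(1+O_\epsilon(\delta)+o(1))\,2\theta K$. The term $O_\epsilon(\delta)$ comes from replacing the weight $y$ by $y_n$. Also $|\psi_{n+1}-\psi_n|\le2h\,\Xi_n$. So, in the same units, $u$ differs from the step function with values $\psi_n$ by $O_\epsilon(\delta)+o(1)$. The contributions of $\Omega$ to $W_0[u]$ and to $2\theta W$ therefore differ by $(O_\epsilon(\delta)+o(1))\,\theta K$.

Finally multiply $u$ by a smooth function of $\epsilon y$ that equals one for $y\le2/\epsilon$ and zero for $y\ge3/\epsilon$. The terms in which a derivative falls on this cutoff have squared norm $O(\epsilon)\,\theta K$, by (36) and the bound just obtained on $\iint yu_y^2$.

Given $\eta>0$, choose $\epsilon$, then $\delta$, then $\theta$ small. We obtain a linear map $\psi\mapsto u$ with
\begin{equation}
K_0[u]\le(1+\eta)\,2\theta K[\psi],\qquad W_0[u]\ge2\theta\,\big(W[\psi]-\eta K[\psi]\big). \tag{37}
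\end{equation}
For $\eta<\omega^{-2}$ it is injective on any subspace where $K<\omega^2W$. On the image, $K_0<\omega'^2W_0$ with $\omega'^2=\omega^2(1+\eta)/(1-\eta\omega^2)$. The Neumann count gives $\limsup hN_m(\omega)\le J(k,\omega')$. Letting $\eta\to0$, we conclude that $hN_m(\omega)\to J(k,\omega)$.

It remains to add the sectors. By (29) and dominated convergence, $h^2N(\omega)\to\int J\,dk$. Change variables from $k$ to $a$ and use $\int_0^\pi\sin^{1/3}\vartheta\,d\vartheta=\sqrt\pi\,\Gamma(2/3)/\Gamma(7/6)$. In ordinary units $\kappa^{4/3}h^{-2}$ becomes $(\kappa^2r_+^4/\theta)^{2/3}$, and $\kappa^2r_+^4=M^2-Q^2$ by (2). Therefore
\begin{equation}
N(\omega)=\Big(\frac{M^2-Q^2}{\theta}\Big)^{2/3}\Bigg[\frac{4\,\Gamma(2/3)}{\sqrt\pi\,\Gamma(7/6)}\int_{-\infty}^{\infty}F\Big(a,\frac{\omega}{2\kappa}\Big)da+o(1)\Bigg]. \tag{38}
\end{equation}
By (29), $h^2\sum_{m\ne0}N_m\lesssim\omega(1+\omega)^{35}$, so for these sectors the limit passes through the integral (4). The sector $m=0$ has no frequency below a multiple of $\theta$, so it contributes only $O(h^{-1}\ln(1/h))$. This gives our main result.

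\medskip\noindent{\bf Theorem 2.} {\it Fix $|Q|<M$, $r_0$, $\mu$ and $T$, and let $\theta\to0$ subject to (24). Then}
\begin{equation}
S=\big[C(T_H/T)+o(1)\big]\Big(\frac{M^2-Q^2}{\theta}\Big)^{2/3}, \tag{39}
\end{equation}
{\it where}
\begin{equation}
C(\zeta)=\frac{32\pi^{3/2}\,\Gamma(2/3)}{\Gamma(7/6)}\,\zeta^2\int_0^\infty\frac{\nu\,d\nu}{\sinh^2(2\pi\zeta\nu)}\int_{-\infty}^\infty F(a,\nu)\,da. \tag{40}
\end{equation}

The bound used in the last step shows that $C(\zeta)$ is finite. It is positive because, for large $\nu$, a fixed test function makes $H$ negative on an interval of values of $a$. At the Hawking temperature the coefficient is the pure number $C=C(1)$. It does not depend on $M$, $Q$, the mass of the field or the position of the mirror.

\section{How Charge and Noncommutativity Are Related}

Let $S(M,Q,\theta)$ be the entropy at the Hawking temperature. If both black holes satisfy (24), equation (39) gives
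\begin{equation}
\frac{S(M,Q,\theta)}{S(M,0,\theta')}\longrightarrow1,\qquad \theta'=\frac{\theta}{1-Q^2/M^2}. \tag{41}
\end{equation}
By (38), the agreement extends to the leading distribution of frequencies, when each black hole's frequencies are measured in units of its own surface gravity. In this sense a charged black hole behaves like a Schwarzschild black hole of the same mass in a more strongly noncommutative space.

The relation proposed in [4] is different. It compares a commutative charged black hole with a noncommutative neutral one. That identification cannot hold for the entropy (4), which is infinite for the first and, outside the exceptional values of Theorem 1, finite for the second. Charge rescales the effect of $\theta$, but it does not produce that effect when $\theta=0$.

For a massless field with $Q/M$, $r_0/r_+$ and $\theta$ fixed, (39) grows as the two-thirds power of the horizon area. It eventually exceeds every logarithmic correction and remains small compared with the Bekenstein-Hawking term.

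The scale $\xi\sim1$ in (33) corresponds to the proper distance $(\theta\sin\vartheta/\kappa^2r_+)^{1/3}$ from the horizon. Away from the poles this is much larger than $\sqrt\theta$, which explains why no area law appears. A cube-root length of this kind, with the Planck area in place of $\theta$, and the resulting suppression of the entropy have been suggested by estimates of gravitational horizon fluctuations [16,17,18,19]. Here they follow from (5) and (6) on a fixed background.

\section{Summary and Conclusion}

We have counted the modes of a scalar field outside a nonextremal Reissner-Nordstr\"om black hole in noncommutative space. For $0<\theta\le r_+^2/8$ the entropy is finite without a brick wall, except when $r_+^2/\theta$ is an odd integer. Its leading term for a large black hole is (39). This term is singular at $\theta=0$, so it cannot be obtained from a power series in $\theta$. At the Hawking temperature it depends on mass, charge and noncommutativity only through $(M^2-Q^2)/\theta$.

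These results concern the thermal entropy of exterior modes in the model (6), with its stated operator ordering. As in brick wall calculations, the metric is not dynamical and the temperature is an input. We have determined $C$ through the operator (33) but have not evaluated it in closed form. The subleading terms in (39), including a possible logarithm, remain to be found.

\end{document}
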